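\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}~}

\begin{document}

\title{Planar Induced Subgraphs from Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borradaile, Eppstein, and Zhu proved that any graph with $m$ edges can be made planar, with treewidth at most three, by deleting at most $23m/120$ vertices. We give a one-page inductive proof, which yields the slightly stronger bound $19m/100$ and whose only outside ingredient is Brooks' theorem. The same calculation gives a linear-time algorithm for the original bound.
\end{abstract}

\section{Introduction}

One way to draw a non-planar graph is to set aside a few vertices, draw the rest without crossings, and then put the missing vertices back. This raises the question of how many vertices must be set aside in a graph with $m$ edges. A simple greedy method needs at most $m/5$: suppress vertices of degree at most two for free, and when there are none, delete a vertex of maximum degree. The main theorem of Borradaile, Eppstein, and Zhu~\cite[Theorem~3]{BEZ} lowers this number to $23m/120$.

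Regular graphs are the obstacle to beating $m/5$. In a 4-regular graph no single deletion need make enough progress, so the proof in~\cite{BEZ} lets the whole graph run up a debt, which must be tracked until a later deletion repays it. In this paper we avoid the debt by deleting every second vertex of a cycle at once. Brooks' theorem supplies a suitable cycle unless the graph is complete, and in a complete graph we simply keep four vertices.

\subsection{New results}

We give short proofs of two statements.

\begin{theorem}\label{thm:main}
From any graph with $m$ edges one can delete at most $19m/100$ vertices so that what remains is planar and has treewidth at most~$3$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Such a set of deleted vertices, of size at most $23m/120$, can be found in linear time.
\end{theorem}

As $19/100<23/120$, these contain the main theorem of~\cite{BEZ} together with its running time. The proofs use no linear program and no multigraphs, and the induction passes nothing from one step to the next except a smaller graph. We do not revisit the other results of~\cite{BEZ}, on pseudoforests, partial 2-trees, and lower bounds.

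\subsection{Related work}

The bound $m/5$ was found several times, and it even gives treewidth two. Joret and Wood~\cite{JW} recount its history and present a short proof by degree weights, which is the model for our induction. The particular weights we use are those of Edwards and Farr~\cite{EF}, who bounded the number of deletions needed to reach treewidth two from a connected graph. The ratio $19/100$ appeared earlier still, in the analysis by Scott and Sorkin~\cite{SS} of a branching algorithm. The rule of deleting a vertex that has a neighbor of smaller degree is used in both~\cite{SS} and~\cite{BEZ}.

The proof in~\cite{BEZ} combines debts on vertices with the debt on the whole graph, and balances them over its cases by a linear program with four variables and ten constraints. Degree weights do the job of the vertex debts. The global debt has no counterpart here.

The closest precedent for our cycle step is in the paper of Joret and Wood. One of their tools is an even cycle half of whose vertices are independent, which they find in graphs of minimum degree at least three with no $K_4$ subgraph by an analysis of chords~\cite[Section~3]{JW}. Such cycles also appear in the work of Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, where they serve to prove the list version of Brooks' theorem. We go in the opposite direction and read the cycle off a coloring. This takes a few lines, permits $K_4$ subgraphs, and also controls the vertices outside the cycle. Our contribution is this derivation, and the observation that the planar theorem needs no other treatment of regular graphs.

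We claim no record for the constant. By a much longer argument, which includes a study of small cutsets, Joret and Wood show that $3(m+1)/16$ deletions bring a connected graph down to treewidth two. This implies Theorem~\ref{thm:main} with $3/16$ in place of $19/100$. Indeed, in each component that is not a tree one may withhold an edge of a cycle, apply their theorem, and restore the edge; a graph of treewidth two plus one edge has treewidth at most three, and is planar by Kuratowski's theorem. Table~\ref{tbl} collects these bounds, none of which is used below.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Vertices deleted & Input & What remains & Reference\\\hline\hline
$m/5$ & any & treewidth $\le2$ & see \cite{JW}\\\hline
$3(m+1)/16$ & connected & treewidth $\le2$ & \cite{JW}\\\hline
$23m/120$ & any & planar, treewidth $\le3$ & \cite{BEZ}\\\hline
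$19m/100$ & any & planar, treewidth $\le3$ & Theorem~\ref{thm:main}\\\hline
$\ge m/6-o(m)$ & worst case & planar & \cite{BEZ}\\\hline
\end{tabular}
\caption{Deletion bounds for graphs with $m$ edges.}
\label{tbl}
\end{table}

\section{Preliminaries}

All graphs are finite and simple, and $n$ and $m$ count vertices and edges. A \emph{solution} for $G$ is a vertex set $X$ such that $G-X$ is planar and has treewidth at most~$3$. We write $p(G)$ for the least size of a solution. This quantity is additive over components, and $p(G)\le |X|+p(G-X)$ for every vertex set~$X$.

\emph{Brooks' theorem}~\cite{Brooks} states that a connected graph of maximum degree $\Delta\ge3$ has a proper coloring with $\Delta$ colors unless it is complete.

To \emph{suppress} a vertex of degree at most two, remove it and, if it had two non-adjacent neighbors, join them by an edge. This increases no degree. The following standard fact says that suppression is free.

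\begin{observation}\label{obs}
If $G'$ is obtained from $G$ by suppressing $v$, then every solution $X$ for $G'$ is a solution for~$G$.
\end{observation}

\begin{proof}
The neighbors of $v$ outside $X$ form a clique of at most two vertices in $G'-X$. Attaching $v$ to this clique preserves planarity, since $v$ can be drawn next to it. It also preserves treewidth at most~$3$, since the clique lies in a bag of any tree decomposition, to which we attach a new bag holding the clique and~$v$. The resulting graph contains $G-X$.
\end{proof}

\section{Large induced planar graphs by induction}

We prove Theorem~\ref{thm:main} by putting weights on the vertices and releasing $40$ units of weight for each vertex deleted. The first lemma chooses the vertices to delete from a regular graph.

\begin{lemma}\label{lem:cycle}
Let $G$ be connected, $\Delta$-regular with $\Delta\ge3$, and not complete. Then $G$ has a nonempty independent set $X$ such that no vertex has three or more neighbors in $X$, and at least $|X|$ vertices have two.
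\end{lemma}

\begin{proof}
By Brooks' theorem, $G$ has an independent set $I$ with $|I|\ge n/\Delta$. The edges that meet $I$ number $\Delta|I|\ge n$, so they contain a cycle. Let $C$ be a shortest cycle made of these edges, and let $X=V(C)\cap I$. The cycle alternates between $I$ and its complement, so its $|X|$ other vertices each have two neighbors in $X$ along~$C$.

Suppose that a vertex $y$ has three neighbors in~$X$. If $y$ is on $C$, one of the three edges is a chord. If not, the three neighbors cut $C$ into three arcs of length at least two, and we can replace two of the arcs by a two-edge path through~$y$. Either way we get a shorter cycle whose edges all meet $I$, a contradiction.
\end{proof}

Give each vertex a weight according to its degree:
\[
\begin{array}{c|cccc}
\text{degree} & \le2 & 3 & 4 & 5\\\hline
\text{weight} & 0 & 10 & 15 & 19
\end{array}
\]
Thus a vertex of degree $3$, $4$, or $5$ that loses a neighbor loses $10$, $5$, or $4$ units of weight, respectively. Let $W(G)$ be the total weight.

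\begin{lemma}\label{lem:weight}
If $G$ has maximum degree $\Delta\le5$, then $p(G)\le W(G)/40$.
\end{lemma}

\begin{proof}
We induct on $n$, starting from the empty graph. Both sides are additive over components, so we may assume that $G$ is connected. Suppression does not increase $W$, so by Observation~\ref{obs} we may assume that all degrees are at least three. By induction, we are done if deleting some nonempty set $X$ lowers $W$ by at least $40|X|$.

\step{Cubic or irregular} If $\Delta=3$, deleting any vertex lowers $W$ by $10+3\cdot10=40$. If $G$ is not regular, then by connectivity some vertex of degree $\Delta$ has a neighbor of smaller degree. Deleting this vertex of degree $\Delta$ lowers $W$ by at least
\[
15+3\cdot5+10=40\quad(\Delta=4),\qquad\quad 19+4\cdot4+5=40\quad(\Delta=5).
\]

\step{Complete} The graphs $K_5$ and $K_6$ have weights $75\ge40$ and $114\ge80$. Deleting one or two vertices, respectively, leaves $K_4$, which is planar and has treewidth~$3$.

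\step{Any other 4- or 5-regular graph} Delete the set $X$ from Lemma~\ref{lem:cycle}, and let $t\ge|X|$ be the number of vertices with two neighbors in~$X$. If $\Delta=4$, a vertex with one neighbor in $X$ loses $5$ units, and a vertex with two loses $2\cdot5+5$. If $\Delta=5$, the losses are $4$ and $2\cdot4+1$. Since $\Delta|X|$ edges leave $X$, the total weight falls by
\begin{equation}\label{eq:drop}
(15+4\cdot5)|X|+5t\quad(\Delta=4),\qquad\quad(19+5\cdot4)|X|+t\quad(\Delta=5).
\end{equation}
Both amounts are at least $40|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete vertices of degree at least six, one at a time, until none is left. If this takes $j$ deletions, the remaining graph $H$ has at most $m-6j$ edges. Each weight is at most $19/5$ times the corresponding degree, so
\begin{equation}\label{eq:start}
W(H)\le\tfrac{38}{5}(m-6j).
\end{equation}
By Lemma~\ref{lem:weight}, $p(G)\le j+\frac{19}{100}(m-6j)\le\frac{19}{100}m$.
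\end{proof}

The treewidth in Theorem~\ref{thm:main} cannot be lowered: $K_5$ needs $2=m/5$ deletions to reach treewidth two.

\section{Finding the subgraph in linear time}

The cycle step is the only one that is not local. To prove Theorem~\ref{thm:alg}, we replace the cycle by a path of fixed length. The gap between $19/100$ and $23/120$ absorbs the loss.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Delete $j$ vertices of degree at least six as above. Then, until the graph is empty, carry out the first of these steps that applies.

\step{Low degree} Suppress a vertex of degree at most two.

\step{Single vertex} Delete a vertex whose deletion lowers $W$ by at least~$40$.

\smallskip
If neither applies, then every component is 4- or 5-regular, by the calculation for cubic and irregular graphs in Lemma~\ref{lem:weight}. Choose any vertex $x_0$ and run a breadth-first search from it to depth~$28$.

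\step{Long path} If some vertex $x_{28}$ is at distance $28$, take a shortest path $x_0x_1\dots x_{28}$ and delete $X=\{x_0,x_2,\dots,x_{28}\}$. Because the path is shortest, $X$ is independent and no vertex has three neighbors in it. So~\eqref{eq:drop} applies with $|X|=15$ and $t\ge14$, and $W$ falls by at least~$595$.

\step{Small component} Otherwise the component $K$ of $x_0$ has fewer than $5^{28}$ vertices. Find a smallest solution for $K$ by exhaustive search, delete it, and set the rest of $K$ aside as part of the output. By Lemma~\ref{lem:weight}, $W$ falls by at least $40$ per deleted vertex.

\smallskip
Undoing the steps in reverse order and using Observation~\ref{obs}, we see that the deleted vertices form a solution. No step raises $W$, and each lowers it by at least $595/15$ per deleted vertex. By~\eqref{eq:start}, the number of deleted vertices is at most
\[
j+\frac{15}{595}\cdot\frac{38}{5}\,(m-6j)\le\frac{114}{595}\,m\le\frac{23}{120}\,m.
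\]

The initial deletions take $O(n+m)$ time. Afterwards all degrees stay at most five, and each step inspects and changes a bounded part of the graph. Whether one of the first two steps applies at a vertex depends only on its degree and those of its neighbors, so lists of the eligible vertices can be maintained in constant time per step. There are at most $n$ steps.
\end{proof}

The constant in this running time is very large, so the algorithm of~\cite{BEZ} remains the better one to implement.

\end{document}
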